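# Torus localization and rank reduction for symplectic $\mathfrak{sl}(n)$ link homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alishahi, Hendricks and Mak constructed a spectral sequence over $\mathbb F_2$ from the symplectic $\mathfrak{sl}(n)$ homology of a knot to the sum of its symplectic $\mathfrak{sl}(k)$ and $\mathfrak{sl}(n-k)$ homologies. We extend their theorem to all links, all coefficient fields and all decompositions $n=k_1+\dots+k_q$, and we identify the last page in terms of sublinks. The underlying isomorphism holds over $\mathbb Z$. The main tool is a localization theorem for torus-equivariant Lagrangian Floer cohomology.

## 1. Introduction

### 1.1 Known results

Let $H_n(L;\Bbbk)$ be Manolescu's symplectic $\mathfrak{sl}(n)$ homology of an oriented link $L$ [Man]. It is computed by a Floer complex $C_n(L)$, defined over $\mathbb Z$ from a braid with closure $L$. For $n=2$ it is the symplectic Khovanov homology of Seidel and Smith [SS06]. The construction gives $C_1(L)=C_n(\emptyset)=\mathbb Z$.

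Combinatorial $\mathfrak{sl}(n)$ homology has a spectral sequence for each decomposition $n=k_1+\dots+k_q$. It converges to a sum of tensor products of $\mathfrak{sl}(k_i)$ homologies of sublinks. This is a theorem of Rose and Wedrich [RW], extending work of Lee [Lee] and Gornik [Go]. The best known symplectic counterpart is the following.

> **Theorem** (Alishahi–Hendricks–Mak [AHM, Theorem 1.1]). For a knot $K$ and $0<k<n$, there is a spectral sequence from $H_n(K;\mathbb F_2)[\theta^{\pm1}]$ to $\big(H_k(K;\mathbb F_2)\oplus H_{n-k}(K;\mathbb F_2)\big)[\theta^{\pm1}]$.

Two problems are left open there.

* For links, the last page is identified only when $n=2$, a case due to Hendricks, Lipshitz and Sarkar [HLS]. For larger $n$, the authors suggest that new link invariants might appear [AHM, §4.5].
* Versions in odd characteristic and in characteristic zero are conjectured [AHM, Remark 1.7].

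The localization theorems in [SS10, La, AHM] concern involutions. Bao, Lawson and Mak [BLM] treat $\mathbb Z/p$, but they need a stably trivial normal bundle, and that hypothesis fails here.

### 1.2 New results

Fix $n=k_1+\dots+k_q$ with $q\ge2$ and all $k_i\geq1$. A *colouring* of $L$ is a map $\kappa:\pi_0(L)\to\{1,\dots,q\}$. Let $L^\kappa_i$ be the sublink of colour $i$, and let $|L_i^\kappa|$ be its number of components. Put
$$\epsilon_\kappa=\sum_i (n-k_i)\,|L^\kappa_i| .$$

Let a torus $G$ act on $\mathbb C^n=\bigoplus_i\mathbb C^{k_i}$ through pairwise distinct characters $x_1,\dots,x_q$. Let $\Bbbk$ be $\mathbb Z$ or a field, and put
$$R=H^*(BG;\Bbbk),\qquad \Delta=\prod_{i<j}(x_i-x_j)\in R .$$
For a braid $\beta$ with closure $L$, the torus acts on Manolescu's manifold and Lagrangians. Write $H^G_n(\beta)$ for their equivariant Floer cohomology, with Manolescu's degree shift.

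**Theorem A.** *There is a spectral sequence of graded $R$-modules $H_n(L;\Bbbk)\otimes R\Rightarrow H_n^G(\beta)$, and an isomorphism of graded modules*
$$H^G_n(\beta)[\Delta^{-1}]\;\cong\;\bigoplus_\kappa H^*\big(C_{k_1}(L_1^\kappa)\otimes\dots\otimes C_{k_q}(L^\kappa_q)\otimes\Bbbk\big)[\epsilon_\kappa]\otimes_\Bbbk R[\Delta^{-1}].$$

Only the parity of the shifts matters, since $x_1-x_2$ becomes a unit of degree two.

**Theorem B.** *Let $\Bbbk$ be a field and suppose $\Delta\neq0$. Let $\mathbb K$ be obtained from $R$ by inverting all nonzero homogeneous elements. For every link $L$ there is a spectral sequence of graded $\mathbb K$-modules that starts at $H_n(L;\Bbbk)\otimes\mathbb K$ and has*
$$E_\infty\;\cong\;\bigoplus_\kappa\Big(\bigotimes_{i=1}^q H_{k_i}(L^\kappa_i;\Bbbk)\Big)[\epsilon_\kappa]\otimes\mathbb K .$$

The choice $G=U(1)^q$ works for every field and every $q$. If the characteristic is zero or at least $q$, one can take $G=S^1$ with weights $0,\dots,q-1$, and then $\mathbb K=\Bbbk[x^{\pm1}]$. Taking a knot, $q=2$, $\Bbbk=\mathbb F_2$ and $x=\theta^2$ recovers the statement of [AHM]. Theorem B gives the conjectured spectral sequences in every other characteristic. It also shows that the last page involves no new link invariants.

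**Corollary C.** *Let $\Bbbk$ be any field.*

1. *Every link satisfies $\dim H_n(L;\Bbbk)\ge\sum_\kappa\prod_i\dim H_{k_i}(L_i^\kappa;\Bbbk)$.*
2. *For $n\ge2$, every knot satisfies*
$$\dim H_n(K;\Bbbk)\ \ge\ n+\lfloor n/2\rfloor\big(\dim \mathrm{Kh}(K;\mathbb Q)-2\big),$$
*where $\mathrm{Kh}$ is ordinary Khovanov homology. Moreover $\dim H_n(K;\Bbbk)=n$ if and only if $K$ is the unknot.*

For knots in characteristic two, Corollary C can also be deduced from [AHM]. We do not claim that $H_n^G(\beta)$ or the intermediate pages are independent of the braid, and we do not compare them with their combinatorial counterparts.

Section 2 proves the localization theorem, Theorem 2.1. Section 3 gives an explicit formula for Manolescu's Lagrangian. Section 4 uses it to compute the Floer cohomology of the fixed locus, and Section 5 assembles the proofs.

## 2. Localization for torus actions

### 2.1 Statement

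Let a torus $G$ act on an exact symplectic manifold $(M,\omega=d\vartheta)$, preserving $\vartheta$. Let $F=M^G$ be the fixed locus and $N$ its normal bundle. We assume the following.

* **(A1)** There are an invariant compatible almost complex structure $J_0$ and an invariant exhausting function $\psi$ that is $J_0$-plurisubharmonic outside a compact set.
* **(A2)** $\Lambda_0,\Lambda_1$ are closed, exact, invariant Lagrangians. They are graded with respect to a complex volume form, and hence oriented.
* **(A3)** We are given an oriented real $G$-vector bundle $\mathcal V\to M$ and equivariant spin structures on $T\Lambda_i\oplus\mathcal V$.
* **(A4)** There are a real representation $V$ with $V^G=0$ and an invariant Lagrangian subbundle $P\subset N\oplus V_{\mathbb C}$ with the following property. Over $\Lambda_i^G$, it is homotopic through invariant Lagrangian subbundles to $N\Lambda_i^G\oplus V$.

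Here $N\Lambda_i^G$ is the normal bundle of $\Lambda_i^G$ in $\Lambda_i$. Condition (A4) is the equivariant form of the stable normal real polarization of [AHM].

Fix a generic element of the Lie algebra of $G$. It gives a complex structure to every real representation without invariant vectors, and all equivariant linear maps are then complex linear. In particular $N\Lambda_i^G$ is oriented, so $\Lambda_i^G$ inherits an orientation.

**Theorem 2.1.** *Assume (A1)–(A4). Let $\sigma:M\to W$ be a smooth equivariant map to a complex representation, with $\sigma^{-1}(0)=F$. Let $e\in R=H^*(BG;\Bbbk)$ be the Euler class of $W\oplus V_{\mathbb C}$. Then*
$$HF_G(\Lambda_0,\Lambda_1)[e^{-1}]\cong HF(\Lambda_0^G,\Lambda_1^G)\otimes_\Bbbk R[e^{-1}]$$
*as graded modules. On the right, Floer cohomology is taken in $F$, using the induced relative spin structures with background class $w_2(\mathcal V)+w_2(P)$. Its grading reduces modulo two to the one defined by the orientations of the $\Lambda^G_i$.*

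We will show that $F$ is isolated for Floer's equation, and that finitely many point constraints involving $\sigma$ force a strip to be close to $F$. Counting constrained strips then gives maps in both directions whose composites are a power of $e$. No equivariant transversality is needed away from $F$.

The preparation in §2.3 follows the strategy of [SS10] and [AHM]. Isolating neighbourhoods in Floer theory go back to [Fl], and the role of the Euler class is modelled on classical localization [AB]. We use standard transversality, compactness, gluing and orientation theory for exact Lagrangians [Sei, FOOO].

### 2.2 Signs and the Borel construction

Let $Z=\mathbb R\times[0,1]$. For a Euclidean vector bundle $P\to Z$ with a metric connection, put $\bar\partial_P=\nabla_s+i\nabla_t$. This operator acts on sections $\xi$ of $P\otimes\mathbb C$ with $\xi(s,0)\in P$ and $\xi(s,1)\in iP$.

**Lemma 2.2.** *The equation $\bar\partial_P\xi=0$ has no nonzero bounded solution. If $(P,\nabla)$ is pulled back by a strip that converges exponentially at both ends, then $\bar\partial_P:W^{1,2}\to L^2$ is invertible.*

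*Proof.* Extend the metric complex bilinearly. For a solution $\xi$, the function $\langle\xi,\xi\rangle$ is holomorphic. It equals $|\xi|^2$ on $t=0$ and $-|\xi|^2$ on $t=1$. If it is bounded, Schwarz reflection and Liouville's theorem show that it is constant, hence zero. So $\xi$ vanishes on the boundary, and therefore everywhere by unique continuation.

In the second case, a suitable orthonormal frame exhibits $\bar\partial_P$ as a compact perturbation of the invertible operator $\partial_s+i\partial_t$. Thus it has index zero, and it is injective by the first part. ∎

For a Floer strip $u$ with linearized operator $D_u$, the lemma gives $\det D_u=\det(D_u\oplus\bar\partial_{u^*\mathcal V})$. The second operator has spin boundary conditions by (A3). This defines the usual relative spin orientations. If the Lagrangians are simply connected, the resulting complex depends on (A3) only through the background class $w_2(\mathcal V)$.

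We define $HF_G$ by Floer theory in families, as in [Hu, SS10, BO]. Consider the principal $G$-bundle
$$\mathsf E=(S^{2a+1})^{\dim G}\longrightarrow B=(\mathbb{CP}^a)^{\dim G}.$$
Give $B$ its standard perfect Morse function and metric. Choose a connection that is flat near the critical points.

A *datum* is an equivariant family $(H_p,J_p)_{p\in\mathsf E}$ of $t$-dependent Floer data. It must be parallel near the critical fibres and equal to $(0,J_0)$ outside a compact subset of $M$. A *trajectory* is a $G$-orbit of pairs $(\gamma,u)$. Here $\gamma:\mathbb R\to\mathsf E$ is a horizontal lift of a negative gradient line, and $u$ solves
$$\partial_su+J_{\gamma(s),t}\big(\partial_tu-X_{H_{\gamma(s),t}}\big)=0,\qquad u(s,0)\in\Lambda_0,\quad u(s,1)\in\Lambda_1,$$
and converges to Hamiltonian chords at both ends. Since $G$ acts freely on $\mathsf E$, regular data are dense.

The complex $C$ is generated by the chords in the critical fibres, graded by Morse index plus Floer degree. Its differential counts rigid trajectories modulo translation, with input at $+\infty$. It has the following standard properties.

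* The cohomology $H(C)$ is independent of the datum.
* Counting parametrized trajectories for which $\gamma(0)$ lies over a generic cycle in $B$ makes $H(C)$ an $H^*(B)$-module.
* Filtering by Morse index gives a spectral sequence of modules $HF(\Lambda_0,\Lambda_1)\otimes H^*(B)\Rightarrow H(C)$.
* Restriction from level $a+1$ to level $a$ is an isomorphism in a range of degrees that grows with $a$.

The degreewise limit of $H(C)$ is $HF_G(\Lambda_0,\Lambda_1)$. We obtain a spectral sequence of $R$-modules
$$HF(\Lambda_0,\Lambda_1)\otimes R\Longrightarrow HF_G(\Lambda_0,\Lambda_1).\tag{1}$$
It has finitely many nonzero differentials, and its filtration is finite in each degree. In particular $HF_G$ is finitely generated over $R$.

### 2.3 Preparing the fixed locus

**Stabilization.** After doubling $V$ if necessary, it has an equivariant spin structure. Replace $(M,\Lambda_0,\Lambda_1)$ by
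$$(M\times V_{\mathbb C},\ \Lambda_0\times V,\ \Lambda_1\times iV),$$
graded so that $V\cap iV$ has degree zero. Replace $\sigma$ by $\sigma\times\mathrm{id}$. For product data, every strip has zero second component $w$, so $HF_G$ is unchanged.

The new Lagrangians are noncompact, but strips still obey a maximum principle. Suppose the data and Lagrangians are standard outside $K_c=\{\psi\le c,\ |w|\le c\}$, with $c$ large. Then $\psi$ is subharmonic along a strip where it exceeds $c$, and there are no boundary points there. Likewise $|w|^2$ is subharmonic where $|w|>c$, with zero normal derivative on the boundary. So strips stay in $K_c$.

From now on $P\subset N$, we identify $N=P\otimes\mathbb C$, and $e=e(W)$.

**The Lagrangians.** First make $\Lambda_0^G$ and $\Lambda_1^G$ transverse in $F$, using an invariant extension of a Hamiltonian on $F$. This preserves (A4).

Next we arrange that
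$$N\Lambda_0^G=P,\qquad N\Lambda^G_1=iP.\tag{2}$$
By (A4) and the rotation $e^{i\theta}P$, there are invariant homotopies to these subbundles. The velocity of such a homotopy is a fibrewise invariant quadratic form on the moving subbundle. Extend it to $N$ by orthogonal projection, and then over $F$ with compact support. Transplant it to an equivariant tubular neighbourhood and cut it off.

The resulting time-dependent Hamiltonian is invariant and vanishes to second order along $F$. Its flow fixes $F$ pointwise, and its linearized flow realizes the homotopy. This proves (2). Equivariant Hamiltonian isotopies do not change $HF_G$.

**The almost complex structure.** Choose $J_t^F$ on $F$ that is regular for $(\Lambda_0^G,\Lambda_1^G)$ and standard at infinity. Choose $c$ so that all modifications so far lie in the interior of $K_c$, and put $K=K_{c+1}$.

Let $\nabla$ be an invariant metric connection on $P$, and let $\pi:N\to F$ be the projection. The equivariant symplectic neighbourhood theorem identifies $\omega$ near $F\cap K$ with
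$$\pi^*\omega_F+\tfrac12\,d\,\omega_N(\xi,\nabla\xi),$$
where $\xi$ is the tautological section. In the splitting given by $\nabla$, this form is $\omega_F\oplus\omega_N+O(|\xi|^2)$.

Take the direct sum metric associated with $J^F_t\oplus i$ near $F\cap K_c$. Patch it invariantly to the metric of $J_0$, and apply polar decomposition. This gives an invariant compatible $J=(J_t)$ that equals $J_0$ outside $K$ and restricts to $J^F_t$ on $F$. It agrees with $J_t^F\oplus i$ to first order along $F\cap K_c$.

Every Floer strip $v$ in $F$ lies in $K_c$. Its linearized operator is therefore
$$D_v=D_v^F\oplus\bar\partial_{v^*P}.\tag{3}$$
By Lemma 2.2, $v$ is regular in $M$ and has the same index in $M$ as in $F$.

### 2.4 Isolation and pinning

Let $\mathcal E$ be one plus the sum of the oscillations on $K$ of primitives of $\vartheta|_{\Lambda_0}$ and $\vartheta|_{\Lambda_1}$. Let $\mathcal X$ be the space of $J$-holomorphic strips $u:Z\to K$ with boundary on $(\Lambda_0,\Lambda_1)$ and energy at most $\mathcal E$. Constant strips are included. Exactness excludes bubbling, so $\mathcal X$ is compact in $C^\infty_{\rm loc}$. This does not require $\Lambda_0\pitchfork\Lambda_1$.

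**Lemma 2.3.** *There is an invariant open neighbourhood $U$ of $F$ such that every $u\in\mathcal X$ with image in $\overline U$ lies in $F$.*

*Proof.* Otherwise there are $u_\nu\in\mathcal X$, not contained in $F$, with $\sup\operatorname{dist}(u_\nu,F)\to0$. Choose invariant metrics $g_t$ such that $\Lambda_t$ is totally geodesic for $t=0,1$. Write
$$u_\nu=\exp^{g_t}_{v_\nu}\xi_\nu,\qquad v_\nu:Z\to F,\quad \xi_\nu\in\Gamma(v_\nu^*N).$$
By (2), the boundary values of $\xi_\nu$ lie in $P$ and $iP$. Put $\delta_\nu=\sup|\xi_\nu|>0$, and translate so that $|\xi_\nu(0,t_\nu)|\ge\delta_\nu/2$ for some $t_\nu$. A subsequence of $u_\nu$ converges to a strip $v\in\mathcal X$ lying in $F$.

In these coordinates, the normal component of the Cauchy–Riemann equation vanishes identically when $\xi\equiv0$, because $TF$ is $J$-invariant. By Hadamard's lemma it is therefore a linear first-order equation for $\xi_\nu$, whose coefficients depend smoothly on $(t,v_\nu,dv_\nu,\xi_\nu)$. By (3), these coefficients converge in $C^\infty_{\rm loc}$ to those of $\bar\partial_{v^*P}$.

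Elliptic estimates show that a subsequence of $\xi_\nu/\delta_\nu$ converges to a bounded nonzero solution of $\bar\partial_{v^*P}\xi=0$. This contradicts Lemma 2.2. ∎

An *$\varepsilon$-strip* is a solution $u:Z\to K$ of Floer's equation, of energy at most $\mathcal E$, for some $(s,t)$-dependent data within $\varepsilon$ of $(0,J)$ in $C^{\lceil1/\varepsilon\rceil}(Z\times K)$. For a finite set $Q\subset Z$, define
$$\Sigma_r(u)=\big(\sigma(u(s+r,t))\big)_{(s,t)\in Q}\in W^{Q}.$$
Say that $u$ is *pinned at $r$* if $|\Sigma_r(u)|\le\varepsilon$. For $I\subset\mathbb R$, write $u[I]=u(I\times[0,1])$.

**Lemma 2.4.** *There are $Q$ and $\varepsilon>0$ such that every $\varepsilon$-strip $u$ has the following properties.*

1. *If $u$ is pinned at $r$, then $u[\{r\}]\subset U$.*
2. *Let $I$ be a closed interval, possibly unbounded or equal to $\mathbb R$. If $u$ is pinned at each finite endpoint of $I$ and $u[I]\subset\overline U$, then $u[I]\subset U$.*

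*Proof.* Let $\varepsilon_\nu\to0$, and let $Q_\nu$ be increasing finite sets with dense union. Suppose there are counterexamples $(u_\nu,I_\nu)$, where $I_\nu$ is a point in case 1. Translate so that $0\in I_\nu$ and $u_\nu(0,t_\nu)\notin U$. Since there is no bubbling, a subsequence converges to some $u\in\mathcal X$ whose image is not contained in $U$.

Suppose a finite endpoint of $I_\nu$ stays bounded along a subsequence. Then $\sigma\circ u$ vanishes on a dense set, so $u$ lies in $F$. Otherwise the $I_\nu$ exhaust $\mathbb R$. Then $u$ lies in $\overline U$, hence in $F$ by Lemma 2.3. Both cases are contradictions. ∎

Fix such $Q$ and $\varepsilon$, and put $\delta=\dim_{\mathbb R}W^Q$. **These choices do not depend on the approximation level $a$.**

### 2.5 The localization maps

Fix $a$. The energy of a trajectory is the difference of the actions of its ends, plus an error. The error is bounded by the length of $\gamma$ times the derivative of $H$ along $\mathsf E$. Gradient lines have uniformly bounded lengths and derivatives. Hence, for data supported in $K$ and sufficiently close to the constant datum $(0,J)$, all trajectories are $\varepsilon$-strips. The same holds for continuation solutions between such data. Choose a regular datum of this kind.

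Call a trajectory *confined on* a finite union $I$ of closed intervals if $u[I]\subset\overline U$. We will use the following fact.

> $(*)$ Among trajectories pinned at the endpoints of $I$, confinement on $I$ is an open and closed condition. This remains true when the endpoints vary, and on the compactification by broken trajectories.

For a broken trajectory, confinement is imposed on the portions of its pieces that are limits of $I$. Closedness is clear. For openness, apply Lemma 2.4(2) to each such portion, and to the stationary trajectories at its limiting chords. These portions and chords then form a compact subset of $U$. The corresponding portions of nearby trajectories lie in a small neighbourhood of this subset. This proves $(*)$.

So confinement selects a union of components of each compactified moduli space. The usual boundary-counting arguments therefore apply to confined trajectories.

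Taking $I=\mathbb R$, we obtain a local complex $C_U$. It is generated by the chords in $\overline U$, and its differential counts trajectories in $\overline U$. In the same way, $H(C_U)$ is an $H^*(B)$-module. Confined continuation maps show that this module is independent of the small datum, which need only be regular in $\overline U$.

**Lemma 2.5.** *There is a module isomorphism $H(C_U)\cong HF(\Lambda_0^G,\Lambda_1^G)\otimes H^*(B)$, with signs and parity as in Theorem 2.1.*

*Proof.* Use the constant datum. By Lemma 2.3, a trajectory in $\overline U$ is a pair consisting of a gradient line in $B$ and a strip in $F$. Such trajectories are regular by (3). So $C_U$ is the tensor product of the Morse complex of $B$ with the Floer complex in $F$, and $H^*(B)$ acts on the Morse factor.

The statement about signs follows from
$$D_v\oplus\bar\partial_{v^*\mathcal V}=D^F_v\oplus\bar\partial_{v^*(P\oplus\mathcal V)}.$$
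Grade the fixed intersection points by their degrees in $M$. The rotation from $P$ to $iP$ is equivariant, so it preserves the chosen orientations. The normal directions therefore contribute an even amount to the degree. ∎

**Proposition 2.6.** *There are module maps $\rho:H(C)\to H(C_U)$ and $\iota:H(C_U)\to H(C)$ of degree $\delta$ such that both composites are multiplication by $e^{2|Q|}$.*

*Proof.* Choose equivariant maps $\zeta,\zeta':\mathsf E\to W^Q$ of norm less than $\varepsilon$. They are sections of $\mathsf E\times_GW^Q\to B$. Let $(\zeta,r)$ denote the following constraint on a parametrized trajectory:
$$\Sigma_r(u)=\zeta(\gamma(r)).$$
It is well defined on $G$-orbits, and it implies that $u$ is pinned at $r$.

Vary $\zeta$ and $\zeta'$ independently in a finite-dimensional space of sections that spans every fibre. By Sard's theorem, a generic choice makes all the constraints below transverse on the moduli spaces of parametrized trajectories. The complex structure of $W^Q$ co-orients them. Consider the following four moduli problems.

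| Purpose | Constraints | Confined on |
|---|---|---|
| $\rho:C\to C_U$ | $(\zeta,0)$ | $(-\infty,0]$ |
| $\iota:C_U\to C$ | $(\zeta',0)$ | $[0,\infty)$ |
| homotopy for $\rho\iota$ | $(\zeta,-r)$ and $(\zeta',r)$, with $r\ge0$ | $(-\infty,-r]\cup[r,\infty)$ |
| homotopy for $\iota\rho$ | $(\zeta',-r)$ and $(\zeta,r)$, with $r\ge0$ | $[-r,r]$ |

Fact $(*)$ applies to each of them.

*Chain maps.* Define $\rho$ and $\iota$ by counting rigid solutions. In a one-dimensional moduli space for $\rho$, a piece that breaks off at $-\infty$ lies in $\overline U$. A piece that breaks off at $+\infty$ is unrestricted. Thus $d_U\rho=\rho d$. In the same way $d\iota=\iota d_U$.

*Linearity.* Add the requirement that $\gamma(s_0)$ lie over a generic cycle in $B$, with $s_0\in\mathbb R$ variable. The ends $s_0\to\pm\infty$ show that $\rho$ and $\iota$ commute with the module actions up to homotopy.

*Composites.* In the last two rows, the ends $r\to\infty$ give $\rho\iota$ and $\iota\rho$ respectively. At $r=0$, the third row counts trajectories lying entirely in $\overline U$ and satisfying
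$$\Sigma_0(u)=\zeta(\gamma(0)),\qquad\Sigma_0(u)=\zeta'(\gamma(0)).$$
At $r=0$, the fourth row counts *all* trajectories satisfying these equations, because confinement on $\{0\}$ is automatic by Lemma 2.4(1).

Neither count now involves a finite endpoint of confinement, so pinning is no longer needed. We may therefore deform the equations to
$$\theta\,\Sigma_0(u)=\zeta(\gamma(0)),\qquad \theta\,\Sigma_0(u)=\zeta'(\gamma(0)),\qquad\theta\in[0,1].$$
At $\theta=0$ they say that $\gamma(0)$ lies over the zero set of $(\zeta,\zeta')$. This zero set is Poincaré dual to $e(W^Q\oplus W^Q)=e^{2|Q|}$. So the resulting counts are the actions of that class on $H(C_U)$ and on $H(C)$. ∎

*Proof of Theorem 2.1.* Put $\mathcal A=HF_G(\Lambda_0,\Lambda_1)$ and $\mathcal A'=HF(\Lambda_0^G,\Lambda_1^G)\otimes R$. Both are finitely presented, since $R$ is Noetherian. Choose $D$ bounding the degrees of their generators and relations.

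Since $\delta$ does not depend on $a$, we can take $a$ so large that $\mathcal A\to H(C)$ and $\mathcal A'\to H(C_U)$ are bijective in degrees at most $D+2\delta$. Lift the values of $\rho$ and $\iota$ on generators. The lifts respect the relations, so they define $R$-linear maps $\tilde\rho:\mathcal A\to\mathcal A'$ and $\tilde\iota:\mathcal A'\to\mathcal A$.

Both composites equal $e^{2|Q|}$ on generators, hence everywhere. So $e^{-|Q|}\tilde\rho$ is an isomorphism of degree zero after inverting $e$. ∎

## 3. Manolescu's construction

### 3.1 The facts we use

We use the $\mathfrak{gl}$ convention of [AHM, §3], which omits the trace condition of [Man]. Let $\mathcal S$ be the space of monic polynomials
$$A(z)=z^mI-Y_1z^{m-1}-\dots-Y_m,\qquad Y_j\in\mathfrak{gl}_n .$$
Sending $A$ to its block companion matrix $Y$ identifies $\mathcal S$ with Manolescu's slice. Projection to the first block identifies the eigenspace $E_\alpha$ of $Y$ with $\ker A(\alpha)$.

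A *configuration* $\tau$ consists of $2m$ distinct points of $\mathbb C$: thin points $\lambda_1,\dots,\lambda_m$ and thick points $\mu_1,\dots,\mu_m$. Manolescu's manifold is
$$\mathcal Y_{n,\tau}=\{A\in\mathcal S:\ \dim\ker A(\lambda_j)=1,\ \dim\ker A(\mu_j)=n-1\ \text{ for all } j\}.$$
These dimensions add up to $mn$. So $Y$ is diagonalizable and has no other eigenvalues. The group $U(n)$ acts by conjugation.

The following facts are from [Man, §§3, 4, 7]. They are recalled in [AHM, §3].

**(M1)** The $\mathcal Y_{n,\tau}$ form a fibre bundle over the configuration space. There is an exhausting strictly plurisubharmonic function $\phi$ on $\mathcal S$ whose fibrewise critical values are bounded along any path of configurations. The symplectic form is $-dd^c\phi$.

The function $\phi$ is a sum of functions of single matrix entries. Each is a power of the absolute value plus a compactly supported correction. By averaging we take the corrections to be radial. Then $\phi$ is invariant under the diagonal torus.

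**(M2)** A crossingless matching of the thin points with the thick points determines a Lagrangian $(\mathbb{CP}^{n-1})^m$, up to Lagrangian isotopy. This is compatible with parallel transport.

**(M3)** Let $c_1,\dots,c_m$ be distinct, and let $\mathbf Y$ be the companion matrix of $\mathbf A=\prod_j(z-c_j)I$. Both $\mathcal S$ and the centralizer $\bigoplus_j\operatorname{End}(E_{c_j})=\mathfrak{gl}_n^m$ are transverse slices at $\mathbf Y$. They are related by a canonical local biholomorphism
$$\Upsilon(Y)=g(Y)\,Y\,g(Y)^{-1},\qquad g(\mathbf Y)=1.$$
Call $\tau$ *short* if $\lambda_j$ and $\mu_j$ are sufficiently close to $c_j$ for each $j$. Put
$$\Pi_\tau=\big\{\big(\mu_jI+(\lambda_j-\mu_j)\pi_j\big)_{j=1}^m:\ \pi_j\text{ an orthogonal projection of rank one}\big\}\subset\mathfrak{gl}_n^m .$$
This is the product of the standard vanishing projective spaces.

Suppose $\tau$ is short and $\lambda_j+(n-1)\mu_j=nc_j$ for all $j$. Deform the Kähler potential to be Euclidean near $\mathbf Y$ in the chart $\Upsilon$. Then the Lagrangian of the matching by segments $[\lambda_j,\mu_j]$ deforms to $\Upsilon^{-1}(\Pi_\tau)$. See [Man, Lemmas 3.7, 4.12 and 7.4] and [AHM, Lemma 3.6 and §4.2].

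**(M4)** Let $\beta$ have $m$ strands and writhe $w$. Let $\Lambda_0$ be the Lagrangian of the matching by nested arcs. Transport it, with its grading, along the loop that braids the thin points by $\beta$ and fixes the thick points. Call the result $\Lambda_1$. Then
$$C_n(L)=CF(\Lambda_0,\Lambda_1)[(n-1)(m+w)].$$
Signs are defined using the background class
$$b_n=n\sum_jc_1(E_{\lambda_j})=n\sum_jc_1(E_{\mu_j})\in H^2(\mathcal Y_{n,\tau};\mathbb Z/2).$$
The two expressions agree because the sum of all the eigenbundles is trivial.

### 3.2 Changing the Kähler form

A *potential* on a complex manifold is an exhausting strictly plurisubharmonic function. Families of potentials are assumed smooth and exhausting on the total space. A smooth fibre bundle of complex manifolds over a cube is *tame* if it has a family of potentials $\phi$ with bounded fibrewise critical values. Products of tame families are tame.

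**Lemma 3.1.** *Let $\psi$ be any family of potentials on a tame family. After changing $\psi$ outside an arbitrarily large compact set, the family is trivialized by exact symplectomorphisms. This can be done equivariantly for a holomorphic torus action preserving $\phi$ and $\psi$.*

*Proof.* Take $c$ larger than all critical values of $\phi$. Replace $\psi$ by
$$\chi(\phi)\,\psi+h(\phi).\tag{4}$$
Here $\chi=1$ on $(-\infty,c+1]$ and $\chi=0$ on $[c+2,\infty)$. The function $h$ is convex, vanishes on $(-\infty,c]$, is sufficiently steep beyond $c+1$, and satisfies $h''=h'$ near infinity. Then (4) is a family of potentials.

Near infinity, its Liouville field is
$$\frac{h'}{h'+h''|\nabla\phi|^2}\,\nabla\phi .$$
This field increases $\phi$ at rate at most one, so it is complete. Each fibre is therefore the completion of the Liouville domain $\{\phi\le c+3\}$. The completions of a smooth family of Liouville domains are trivialized by Moser's argument [CE, Proposition 11.8]. That argument works with parameters and with invariant choices. ∎

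For $c$ large, this change does not affect the Floer complex of given closed exact Lagrangians. Indeed, that complex can be computed in any Liouville subdomain containing them [ASe, Lemma 7.2].

A *pair* $(\psi,\Lambda)$ consists of a potential and a closed, oriented, simply connected Lagrangian for $-dd^c\psi$. Two pairs on the same manifold are *equivalent* if a smooth path of pairs joins them. The Lagrangian condition is linear in $\psi$, so **two pairs with the same oriented submanifold $\Lambda$ are equivalent.**

**Lemma 3.2.**

1. *Consider two smooth families of pairs on a tame family over $[0,1]$. If they are equivalent at $t=0$, they are equivalent at $t=1$.*
2. *On a tame manifold, fix a background class. The $\mathbb Z/2$-graded Floer complex of two pairs with a common potential depends, up to homotopy equivalence, only on their equivalence classes.*

*Proof.* (1) The two families and the equivalence give pairs over three sides of a square. Reparametrize so that the given families are constant near their endpoints. Extend the potentials over the square by convex interpolation, and apply Lemma 3.1. In the trivialization, the three sides form a Lagrangian isotopy. Transfer this isotopy to the fourth side.

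(2) Suppose the two Lagrangians are deformed along two paths of potentials with the same endpoints. Interpolate linearly between these paths. The argument of (1) then lets us deform both Lagrangians along a single path. By Lemma 3.1 they become Lagrangian isotopies in a fixed manifold. These isotopies are Hamiltonian, since the Lagrangians are simply connected. ∎

### 3.3 An explicit Lagrangian

Define a $U(n)$-equivariant map
$$\Phi:\mathfrak{gl}_n^m\to\mathcal S,\qquad\Phi(X)=(z-X_1)(z-X_2)\cdots(z-X_m).$$
Its derivative at $\mathbf c=(c_jI)_j$ is $\dot X\mapsto-\sum_j\dot X_j\prod_{l\ne j}(z-c_l)$. This is invertible by Lagrange interpolation, so $\Phi$ is a chart near $\mathbf A$.

For $X$ near $\mathbf c$ and $\alpha$ near $c_j$, all factors of $\Phi(X)(\alpha)$ except the $j$-th are invertible. Hence
$$\ker\Phi(X)(\alpha)\cong\ker(\alpha-X_j).\tag{5}$$
Let $\mathcal O_\tau$ be the product of the conjugacy classes of the matrices $\operatorname{diag}(\lambda_j,\mu_j,\dots,\mu_j)$. For short $\tau$, the chart $\Phi$ locally identifies $\mathcal O_\tau$ with $\mathcal Y_{n,\tau}$. So does $\Upsilon^{-1}$. Define
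$$\Lambda_{n,\tau}=\Phi(\Pi_\tau)=\Big\{\prod_{j=1}^m\big(z-\mu_j-(\lambda_j-\mu_j)\pi_j\big)\Big\}\cong(\mathbb{CP}^{n-1})^m.\tag{6}$$

For any such chart there is a potential on $\mathcal S$ equal to $|X-\mathbf c|^2$ near $\mathbf A$. To construct it, cut off $|X-\mathbf c|^2$ and add $h(|A-\mathbf A|^2)$, where $h$ is convex, zero near $0$, and steep where the cutoff varies. This construction works smoothly in compact families of charts. For $\Phi$ it can be done $U(n)$-invariantly.

The image of $\Pi_\tau$ is Lagrangian in $\mathcal Y_{n,\tau}$ for this potential. It has half the dimension, and its $j$-th factor lies in $\mu_jI+(\lambda_j-\mu_j)\{\text{Hermitian matrices}\}$, which is an affine Lagrangian subspace of $\mathfrak{gl}_n$.

**Lemma 3.3.** *For short $\tau$, the Lagrangian $\Lambda_{n,\tau}$, suitably oriented, is equivalent to Manolescu's Lagrangian for the matching by segments.*

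*Proof.* Both are compatible with varying $\tau$ among short configurations. By Lemma 3.2(1), we may therefore assume that (M3) applies.

Put $f=\Upsilon\circ\Phi$. We claim that $df_{\mathbf c}=\mathrm{id}$. The derivative of $\Upsilon$ is the projection onto the centralizer along $[\mathfrak{gl}_{mn},\mathbf Y]$. Under $\mathbb C^{mn}=\mathbb C^m\otimes\mathbb C^n$, the matrix $\mathbf Y$ has the form $y\otimes I$. So $d\Upsilon$ and $d\Phi$ are the corresponding maps for $n=1$, tensored with the identity of $\mathfrak{gl}_n$. For $n=1$, the map $\Phi$ sends roots to their polynomial and $\Upsilon$ sends a polynomial to its roots. This proves the claim.

The germ $f$ preserves $\mathcal O_{\tau'}$ for every short $\tau'$. Dilations about $\mathbf c$ permute these sets. Hence the maps
$$f_r(X)=\mathbf c+r^{-1}\big(f(\mathbf c+r(X-\mathbf c))-\mathbf c\big),\qquad f_0=\mathrm{id},$$
also preserve them, on a ball independent of $r\in[0,1]$. So $\Upsilon^{-1}\circ f_r$ is a smooth path of charts from $\Upsilon^{-1}$ to $\Phi$, each identifying $\mathcal O_\tau$ locally with $\mathcal Y_{n,\tau}$. The images of $\Pi_\tau$, with the potentials constructed above, form a path of pairs. Now apply (M3). ∎

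Shrink the nested arcs in (M4) to short segments by an isotopy. Conjugating the braiding loop by this path gives a loop $\tau_t$ based at a short configuration $\tau$. Call it a *$\beta$-loop*. We take $\tau$ short enough for all ranks up to $n$ and all subsets of the $c_j$.

Suppose some strands of $\beta$ close up to a sublink. Keeping only those thin points and their thick partners gives a loop of the same kind for the sub-braid.

A *model* for $\beta$ in rank $n$ is a smooth family of pairs $(\psi_t,\Lambda_t)$ on $\mathcal Y_{n,\tau_t}$ with $\psi_0=\psi_1$ and $\Lambda_0=\Lambda_{n,\tau}$.

**Proposition 3.4.** *There is a model invariant under the diagonal torus of $U(n)$. Every model satisfies*
$$CF(\Lambda_0,\Lambda_1)\simeq C_n(L)\big[(n-1)|L|\big]$$
*as a $\mathbb Z/2$-graded complex, where the background class is $b_n$.*

*Proof.* Start with the invariant potential on $\mathcal S$ associated with $\Phi$, and apply Lemma 3.1 equivariantly. Formula (4) gives the same potential at $t=0$ and $t=1$. The trivialization carries $\Lambda_{n,\tau}$ along the loop, and this is an invariant model.

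The second statement follows from (M2), (M4) and Lemmas 3.2 and 3.3. For the shift, note that $m+w\equiv|L|\pmod 2$, because the permutation of $\beta$ has sign $(-1)^w=(-1)^{m-|L|}$. ∎

Gradings can be carried along all these deformations. So for a model with transported grading, the formula in (M4) holds with its $\mathbb Z$-grading.

## 4. The fixed locus

Let $T=U(1)^q$ act by scalars on the summands of $\mathbb C^n=\bigoplus_i\mathbb C^{k_i}$. The torus $G$ of the introduction acts through $T$. Since its characters are distinct, $G$ and $T$ have the same fixed points in $\mathcal S$. These are the block diagonal polynomials $A=A_1\oplus\dots\oplus A_q$.

### 4.1 Components and Lagrangians

A colouring $\kappa$ of the $2m$ points of $\tau$ by $\{1,\dots,q\}$ is *balanced* if each colour has equally many thin and thick points. Let $\tau^i$ be the configuration of points of colour $i$.

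**Lemma 4.1.** *There is a decomposition over balanced colourings,*
$$\mathcal Y_{n,\tau}^T=\coprod_\kappa F_\kappa,\qquad F_\kappa\cong\prod_{i=1}^q\mathcal Y_{k_i,\tau^i}.$$
*The isomorphisms are holomorphic and depend smoothly on $\tau$. For short $\tau$, we have*
$$\Lambda_{n,\tau}\cap F_\kappa=\prod_i\Lambda_{k_i,\tau^i}$$
*if $\kappa(\lambda_j)=\kappa(\mu_j)$ for all $j$. Otherwise this intersection is empty.*

*Proof.* Let $A$ be a fixed point. At a thin point $\lambda$, exactly one block $A_i(\lambda)$ is singular. At a thick point $\mu$, the matrix $A(\mu)$ has rank one, so exactly one block $A_i(\mu)$ is nonzero. In each case give the point the colour $i$. This colouring is locally constant in $A$.

The block $A_i$ vanishes at every thick point of another colour. Hence
$$A_i(z)=\bar A_i(z)\prod_{\kappa(\mu)\ne i}(z-\mu).\tag{7}$$
Here $\bar A_i$ is monic, and its degree $m_i$ is the number of thick points of colour $i$.

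At the thin and thick points of colour $i$, the kernel of $\bar A_i$ has dimension $1$ and $k_i-1$ respectively. The companion matrix of $A_i$ is diagonalizable, being a summand of $Y$. Counting its eigenvalues gives
$$mk_i=(m-m_i)k_i+m_i(k_i-1)+\#\{\text{thin points of colour }i\}.$$
So the colouring is balanced and $\bar A_i\in\mathcal Y_{k_i,\tau^i}$. Conversely, (7) turns any tuple in $\prod_i\mathcal Y_{k_i,\tau^i}$ into a fixed point with colouring $\kappa$.

The parametrization (6) is injective and equivariant. So a point of $\Lambda_{n,\tau}$ is fixed exactly when each line $\operatorname{im}\pi_j$ lies in one summand $\mathbb C^{k_i}$. In that case $\lambda_j$ and $\mu_j$ both have colour $i$. In every other block, the $j$-th factor of (6) is the scalar $z-\mu_j$. These are exactly the factors removed in (7). What remains in block $i$ is formula (6) for $\Lambda_{k_i,\tau^i}$. ∎

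Fix an invariant model $(\psi_t,\Lambda_t)$ for $\beta$.

**Proposition 4.2.** *The sets $F_\kappa$ meeting both $\Lambda_0$ and $\Lambda_1$ correspond bijectively to the colourings of $L$. For these, using the background class $\sum_ib_{k_i}$,*
$$CF(\Lambda_0\cap F_\kappa,\Lambda_1\cap F_\kappa)\simeq\bigotimes_{i=1}^qC_{k_i}(L_i^\kappa)\big[(k_i-1)|L_i^\kappa|\big]$$
*as $\mathbb Z/2$-graded complexes over $\mathbb Z$.*

*Proof.* The fixed sets $\Lambda_t^T$ form a smooth family, and the colours travel with the points of $\tau_t$. The loop returns each thick point to itself and permutes the thin points by $\beta$.

By Lemma 4.1, $F_\kappa$ therefore meets both Lagrangians exactly when $\kappa(\lambda_j)=\kappa(\mu_j)$ for all $j$ and the colouring is invariant under this permutation. These are the colourings of the components of $L$.

For such $\kappa$, the points of colour $i$ trace out a loop $\tau^i_t$ for the sub-braid with closure $L_i^\kappa$. Consider two families of pairs on the tame family $\prod_i\mathcal Y_{k_i,\tau^i_t}$. The first is the restriction of $(\psi_t,\Lambda_t)$ to the fixed locus. The second is a product of models for the sub-braids.

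By Lemma 4.1 the two families start at the same submanifold, so they are equivalent at $t=0$. By Lemma 3.2 they have homotopy equivalent Floer complexes. The orientations of §2.1 vary continuously with $t$, so this equivalence respects parity. The Künneth formula and Proposition 3.4 finish the proof. ∎

### 4.2 Polarization and signs

For involutions, a stable normal real polarization is constructed in [AHM, Theorem 1.2]. We need a torus-equivariant one, together with its second Stiefel–Whitney class. The homotopy step below uses the absence of odd cells, as in [AHM].

**Lemma 4.3.** *Condition (A4) holds, with $V_{\mathbb C}$ a sum of characters $x_i-x_j$ for $i\ne j$. On $F_\kappa$,*
$$b_n+w_2(P)=\sum_ib_{k_i}.$$

*Proof.* It suffices to treat the torus $T$. The slice $\mathcal S$ is transverse to the adjoint orbit of $Y$, and the normal space of that orbit is the centralizer of $Y$. So there is an equivariant exact sequence
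$$0\to T\mathcal Y_{n,\tau}\to\mathfrak{gl}_n^m\to\bigoplus_{\alpha\in\tau}\operatorname{End}(E_\alpha)\to0 .$$
Over the fixed locus, write $E_\alpha=\bigoplus_iE^i_\alpha$ with $E_\alpha^i=\ker A_i(\alpha)$. For $i\ne j$, let $N_{ij}$ be the summand of $N$ of weight $x_i-x_j$. Taking weight spaces gives
$$N_{ij}\oplus K_{ij}\cong\underline{\mathbb C}^{mk_ik_j},\qquad K_{ij}=\bigoplus_\alpha\operatorname{Hom}(E^j_\alpha,E^i_\alpha).\tag{8}$$

*The subbundle $P$.* Put $N'_{ij}=N_{ij}\oplus\underline{\mathbb C}^d$ for large $d$, where $T$ acts on the new summand with weight $x_i-x_j$. The new summands together form $V_{\mathbb C}$ for a real representation $V$. Since $K_{ji}\cong\overline{K_{ij}}$, formula (8) gives $N'_{ji}\cong\overline{N'_{ij}}$.

An invariant Lagrangian subbundle of $\bigoplus N'_{ij}$ is the fixed set of an equivariant antiunitary involution. Equivalently, it is the sum of the graphs of antiunitary isomorphisms $N'_{ij}\to N'_{ji}$ for $i<j$. We have just shown that such isomorphisms exist. This gives $P$, and $P\cong\bigoplus_{i<j}N'_{ij}$ as a real bundle.

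*The homotopies.* Over a component of $\Lambda_0^T$ or $\Lambda_1^T$, any two invariant Lagrangian subbundles differ by unitary automorphisms of the $N'_{ij}$. The component is a product of complex projective spaces, so it has only even cells. The groups $\pi_{2l}(U(r))$ vanish for $l<r$. For large $d$, obstruction theory therefore shows that each automorphism is homotopic to the identity. This proves (A4).

*The background class.* By (8), $w_2(P)=\sum_{i<j}c_1(K_{ij})$ modulo two. A thin point contributes nothing, since only one $E^i_\lambda$ is nonzero.

Let $\mu$ be a thick point of colour $i$. For $j\neq i$, the bundle $E^j_\mu$ is trivial of rank $k_j$. So $\mu$ contributes $(n-k_i)c_1(E^i_\mu)$ to $w_2(P)$, and it contributes $n\,c_1(E_\mu^i)$ to $b_n$. Modulo two, the total is $k_i\,c_1(E^i_\mu)$. By (7), $E^i_\mu=\ker\bar A_i(\mu)$ is the corresponding eigenbundle on $\mathcal Y_{k_i,\tau^i}$. Summing over $\mu$ gives $\sum_ib_{k_i}$. ∎

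**Lemma 4.4.** *Condition (A3) holds for a bundle $\mathcal V$ with $w_2(\mathcal V)=b_n$.*

*Proof.* Let $\mathcal V_0$ be the sum of $n$ copies of $\bigoplus_jE_{\lambda_j}$. This equivariant bundle is defined over the whole family. By (5), $E_{\lambda_j}$ restricts to the tautological line bundle of the $j$-th factor of $\Lambda_0$. Hence $T\Lambda_0\oplus\mathcal V_0$ is spin.

The obstruction to lifting the $T$-action to its spin structure is a homomorphism $\pi_1(T)\to\mathbb Z/2$. This homomorphism is the reduction of a character of $T$. Let $\mathcal V$ be the sum of $\mathcal V_0$ and the trivial complex line with that character. The obstruction then vanishes. Carry the equivariant spin structure along the invariant family $\Lambda_t$ to obtain one on $\Lambda_1$. ∎

## 5. Proofs of the main results

*Proof of Theorem A.* Choose an invariant model, and set
$$H_n^G(\beta)=HF_G(\Lambda_0,\Lambda_1)[(n-1)(m+w)].$$
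The spectral sequence is (1).

Conditions (A1) and (A2) hold by construction. Lemmas 4.3 and 4.4 give (A4) and (A3). Let $\sigma$ send $A$ to its off-diagonal blocks. Then, up to sign, $e$ is a product of positive powers of all the $x_i-x_j$. Inverting $e$ is therefore the same as inverting $\Delta$.

Apply Theorem 2.1. By Lemma 4.3, the background class on $F_\kappa$ is $\sum_ib_{k_i}$. So Proposition 4.2 computes the Floer complex of each fixed component. Modulo two, the shift of the summand for $\kappa$ is
$$(n-1)|L|-\sum_i(k_i-1)|L_i^\kappa|=\epsilon_\kappa .\qquad∎$$

*Proof of Theorem B.* Tensor the spectral sequence of Theorem A with the flat $R$-module $\mathbb K$.

Before tensoring, $E_\infty$ and $H_n^G(\beta)$ are finitely generated $R$-modules with the same Hilbert series. So their even parts have equal rank, and so do their odd parts. Every graded $\mathbb K$-module is free, and $\mathbb K$ has a unit of degree two. These two ranks therefore determine the module, and
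$$E_\infty\otimes_R\mathbb K\cong H^G_n(\beta)\otimes_R\mathbb K .$$
Since $\Delta$ is invertible in $\mathbb K$, Theorem A and the Künneth formula give the result. ∎

*Proof of Corollary C.* Part 1 follows from Theorem B with $G=U(1)^q$.

For part 2, write $n$ as a sum of twos and at most one $1$. A knot has one colouring for each summand, so
$$\dim H_n(K;\Bbbk)\ge\lfloor n/2\rfloor\dim H_2(K;\Bbbk)+n-2\lfloor n/2\rfloor .$$
For $n=2$ this is trivial. Universal coefficients and the theorem of Abouzaid and Smith [AS] give
$$\dim H_2(K;\Bbbk)\ge\dim H_2(K;\mathbb Q)=\dim\mathrm{Kh}(K;\mathbb Q).$$
This proves the inequality.

The unknot has $\dim H_n=n$ [Man]. Conversely, suppose $\dim H_n(K;\Bbbk)=n$. Then $\dim\mathrm{Kh}(K;\mathbb Q)\le2$. By Lee's spectral sequence [Lee], $\mathrm{Kh}(K;\mathbb Q)$ is two-dimensional and lies in homological degree zero.

Now use the long exact sequence for reduced Khovanov homology,
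$$\cdots\to\widetilde{\mathrm{Kh}}{}^i\to\mathrm{Kh}^i\to\widetilde{\mathrm{Kh}}{}^i\to\widetilde{\mathrm{Kh}}{}^{i+1}\to\cdots .$$
It shows that $\mathrm{Kh}$ is nonzero in the highest and lowest degrees in which $\widetilde{\mathrm{Kh}}$ is nonzero. So $\widetilde{\mathrm{Kh}}(K;\mathbb Q)$ also lies in degree zero, and it is one-dimensional. By Kronheimer and Mrowka [KM], $K$ is the unknot. ∎
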